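# A short proof of Northcott's theorem for fairly large polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriwaki proved that the height attached to a fairly large polarization of a finitely generated field has the Northcott property, for points and for cycles. We give one short proof of both statements. Each coordinate function on a subvariety satisfies a minimal equation over $\mathbb Z$, and the height of the subvariety directly bounds the degree and the coefficients of that equation. The proof needs no Chow forms, no reduction to rational points and no auxiliary polarizations.

## 1. The theorem

We use the definitions of [M]. An *arithmetic variety* is an integral scheme that is flat and projective over $\mathbb Z$. A *bundle* is a $C^\infty$-hermitian $\mathbb Q$-line bundle, and bundles are written additively. Generically finite morphisms are understood to be dominant.

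- A bundle is *nef* if its curvature is semipositive and its arithmetic degree on every one-dimensional integral closed subscheme is nonnegative.
- A bundle $\overline M$ is *big* if $M_{\mathbb Q}$ is big and some positive multiple of $\overline M$ has a nonzero section of sup norm $<1$.
- We write $\overline M\succsim\overline M'$ if some positive multiple of $\overline M-\overline M'$ has a nonzero section of sup norm $\le 1$.

Let $K$ be a finitely generated field of transcendence degree $d$ over $\mathbb Q$. A *polarization* $\overline B=(B;\overline H_1,\dots,\overline H_d)$ consists of an arithmetic variety $B$ with function field $K$ and nef bundles $\overline H_i$ on $B$. It is *fairly large* if there are generically finite morphisms of arithmetic varieties $\mu:B'\to B$ and $\nu:B'\to(\mathbb P^1_{\mathbb Z})^d$, and nef and big bundles $\overline L_i$ on $\mathbb P^1_{\mathbb Z}$, such that
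$$\mu^*\overline H_i\succsim\nu^*p_i^*\overline L_i\qquad(1\le i\le d).$$
Here $p_i$ is the $i$-th projection.

Let $X$ be a geometrically irreducible projective variety over $K$, and let $L$ be an ample line bundle on $X$. Choose a model $(\mathcal X,\overline{\mathcal L})$ of $(X,L)$ over $B$, with $\overline{\mathcal L}$ nef relative to $B$.

Let $Z$ be a nonzero effective cycle of pure dimension $r$ on $X_{\overline K}$, defined over a finite extension $K_1$ of $K$. Let $\mathcal Z$ be its closure in the base change of $\mathcal X$ to the normalization of $B$ in $K_1$. Omitting pull-backs from the notation, the height of $Z$ is
$$h(Z)=\frac{(\overline{\mathcal L}^{\,r+1}\,\overline H_1\cdots\overline H_d\cdot\mathcal Z)}{[K_1:K]\,(r+1)\deg_LZ}.\tag{1}$$
This does not depend on $K_1$. The height function $h_L^{\overline B}$ is the class of $h$ modulo bounded functions. It does not depend on the model (see [M1] for points and [M3, Proposition 2.1] for cycles).

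**Theorem 1** (Moriwaki [M, Theorem I and Theorem 3.1]). *Assume that $\overline B$ is fairly large. For every real number $C$ and all positive integers $l,e$, there are only finitely many effective cycles $Z$ on $X_{\overline K}$ with*
$$h_L^{\overline B}(Z)\le C,\qquad \deg_LZ\le l,\qquad \#\big(\operatorname{Gal}(\overline K/K)\cdot Z\big)\le e.$$
*In particular, there are only finitely many $x\in X(\overline K)$ with $h_L^{\overline B}(x)\le C$ and $[K(x):K]\le e$.*

### Earlier proofs

For points and big $\overline H_i$, the theorem is [M1, Theorem 4.3]. For fairly large polarizations, [M] proceeds in two stages.

1. **Points.** One proof reduces to [M1] by comparing polarizations. A more direct proof, in the appendix of [M], first descends to $\mathbb Q(z_1,\dots,z_d)$ and reduces to rational points by an argument from [M1]. It then bounds degrees using $d$ auxiliary polarizations, and bounds coefficients by an inequality of Mahler type.
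2. **Cycles.** Section 3 of [M] forms the Chow divisor over a normalization of $B$. It establishes a push-forward identity for arithmetic cycles over the flat locus and extends it across codimension two. It then uses a norm comparison from [BGS] and applies the case of points to the Chow coordinates.

Later, Moriwaki [M4] obtained quantitative counts of cycles and points by longer arguments. Yuan and Zhang [YZ, Theorem 5.3.1] extended the Northcott property for nef and big polarizations to adelic line bundles. Chen and Moriwaki treat points over adelic curves, passing from elements of the base field to points of bounded degree ([CM1, Theorem 3.5.3], [CM2, §2.7]). Zhou's recent proof in positive characteristic [Z, §2.1] also uses auxiliary polarizations and a reduction to rational points.

### What is new

The contribution is the proof. Both stages above are replaced by a single inequality, Lemma 2, applied in the function field of the subvariety. It treats the parameters of the base field and the coordinates of the subvariety alike. Hence the dimension of the subvariety and its field of definition need no separate arguments. No result of [M] and no earlier Northcott theorem is used.

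The ingredients have precedents. Bounding a minimal polynomial is the classical method over $\mathbb Q$, going back to Northcott. The coefficient estimate is Mahler's [Ma], in a Fubini–Study form similar to [M1, Lemma 4.1], and we reprove it. Rescaled Fubini–Study metrics and coordinate projections to products of lines both occur in [M4].

Section 5 is not needed for Theorem 1. It gives a short proof of the comparison of heights from which [M] deduces its other two theorems.

## 2. Standard facts and notation

On an arithmetic variety $W$ of dimension $N+1$, the intersection number $(\overline M_0\cdots\overline M_N\cdot W)$ is symmetric and multilinear. We use four standard facts.

**(A) Projection formula** [M1, Proposition 1.3(2)]. Pulling back by a generically finite morphism multiplies the intersection number by the degree of the morphism.

**(B) Induction formula** [BGS, (3.2.2)]. If $s$ is a nonzero rational section of $M_0$, then
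$$(\overline M_0\cdots\overline M_N\cdot W)=(\overline M_1\cdots\overline M_N\cdot\operatorname{div}s)-\int_{W(\mathbb C)}\log\|s\|\;c_1(\overline M_1)\cdots c_1(\overline M_N).$$

**(C) Positivity** [M1, Proposition 2.3]. If $\overline M_0\succsim0$ and $\overline M_1,\dots,\overline M_N$ are nef, the intersection number is nonnegative. Changing one factor at a time shows that an intersection number of nef bundles is monotone with respect to $\succsim$.

**(D) Bigness** [M1, Proposition 2.2]. If $\overline M$ is big and $\overline M'$ is any bundle, then $b\overline M\succsim\overline M'$ for all large $b$. To see this, take a nonzero section of some $aM-M'$ and multiply it by a high power of a section of norm $<1$ of a multiple of $\overline M$.

On $\mathbb P^n_{\mathbb Z}$, let $\overline{\mathcal O}(1)$ carry the **rescaled** Fubini–Study metric
$$\|X_j\|=\exp(-1)\,\frac{|X_j|}{(|X_0|^2+\dots+|X_n|^2)^{1/2}}.$$
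This bundle is nef, because its curvature is positive and it is generated by sections of norm $<1$. On $\mathbb P^1(\mathbb C)$ its curvature is the probability measure
$$\omega=\frac{\sqrt{-1}\,dz\wedge d\bar z}{2\pi(1+|z|^2)^2}.$$

Let $E$ be a finitely generated field over $\mathbb Q$. A *model* of $E$ is an arithmetic variety with function field $E$. Finitely many rational maps to projective $\mathbb Z$-schemes become morphisms on a common model, namely the closure of their joint graph. By (A), intersection numbers of bundles pulled back along these maps do not depend on the model. We denote them by $(\,\cdots)_E$. Pull-back preserves nefness, and dominant pull-back preserves $\succsim$.

For $x=(x_1,\dots,x_n)\in E^n$, let $[x]$ be the pull-back of $\overline{\mathcal O}(1)$ along $(1:x_1:\dots:x_n)$. It is nef. The case $n=1$ defines $[f]$ for each $f\in E$. We have
$$[x]\succsim[x_j]\succsim[0]\succsim0.\tag{2}$$
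Indeed, $[x]$ is the subsheaf $\mathcal O+\sum_i\mathcal Ox_i$ of the constant sheaf $E$, with
$$\|1\|=\exp(-1)\Big(1+\sum_i|x_i|^2\Big)^{-1/2}<1,$$
and the inclusions $\mathcal O\subset\mathcal O+\mathcal Ox_j\subset\mathcal O+\sum_i\mathcal Ox_i$ do not increase norms.

## 3. An intersection number bounds an algebraic relation

For a nonzero $F\in\mathbb Z[T_0,\dots,T_N]$, let $|F|_\infty$ be the largest absolute value of a coefficient, and let $\deg_iF$ be the degree in $T_i$. Put
$$\sigma(F)=\log|F|_\infty+\frac12\sum_{i=0}^N\deg_iF\ \ge0.$$
For fixed $N$, only finitely many $F$ have $\sigma(F)$ below a given bound.

**Lemma 2.** *Let $E$ be a finitely generated field over $\mathbb Q$ with transcendence basis $f_1,\dots,f_N$, and let $f_0\in E$. Then there is a nonzero $F\in\mathbb Z[T_0,\dots,T_N]$ with*
$$F(f_0,\dots,f_N)=0\qquad\text{and}\qquad\sigma(F)\le([f_0][f_1]\cdots[f_N])_E.$$

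*Proof.* The kernel of the map $\mathbb Z[T_0,\dots,T_N]\to E$, $T_i\mapsto f_i$, is a prime of height one in a factorial ring. Let $F$ be a generator.

Let $P=(\mathbb P^1_{\mathbb Z})^{N+1}$, and let $\overline A_i$ be the pull-back of $\overline{\mathcal O}(1)$ from the factor with coordinate $T_i$. Let $V\subset P$ be the closure of $\{F=0\}$. The map $(f_0,\dots,f_N)$ sends a model of $E$ generically finitely onto $V$. By (A), it suffices to prove that
$$(\overline A_0\cdots\overline A_N\cdot V)\ge\sigma(F).$$

Let $D_i=\{T_i=\infty\}$. On $D_i\cong(\mathbb P^1_{\mathbb Z})^N$, the bundle $\overline A_i$ has a nowhere vanishing section of constant norm $\exp(-1)$. So (B) gives $(\overline A_0\cdots\overline A_N\cdot D_i)=1$.

As a rational function on $P$, the polynomial $F$ has divisor $V-\sum_i(\deg_iF)D_i$. Applying (B) to the trivial bundle on $P$ and its rational section $F$ gives
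$$(\overline A_0\cdots\overline A_N\cdot V)=\sum_i\deg_iF+\int\log|F|,\tag{3}$$
where each variable is integrated against $\omega$.

It remains to bound the integral from below. Jensen's formula gives
$$\int\log|z-\alpha|\,\omega=\frac12\int_0^\infty\frac{\log\max(u,|\alpha|^2)}{(1+u)^2}\,du=\frac12\log(1+|\alpha|^2).$$
Every coefficient $c$ of a complex polynomial $g=a\prod_{k=1}^q(z-\alpha_k)$ satisfies
$$|c|\le|a|\prod_k(1+|\alpha_k|)\le2^{q/2}\,|a|\prod_k(1+|\alpha_k|^2)^{1/2}.$$
Since $\log2<1$, it follows that
$$\log|c|\le\int\log|g|\,\omega+\frac12\deg g.\tag{4}$$

Choose a term $cT_0^{k_0}\cdots T_N^{k_N}$ of $F$ with $|c|=|F|_\infty$. Put $G_0=F$, and let $G_{i+1}$ be the coefficient of $T_i^{k_i}$ in $G_i$, so that $G_{N+1}=c$. Apply (4) in the variable $T_i$ and integrate over the other variables. This gives
$$\int\log|G_{i+1}|\le\int\log|G_i|+\frac12\deg_iF.$$
Summing over $i$ yields $\int\log|F|\ge\log|F|_\infty-\frac12\sum_i\deg_iF$. Together with (3), this proves the lemma. ∎

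The rescaling of the metric produces the term $\sum_i\deg_iF$ in (3). That term outweighs the loss in (4), so one estimate bounds both the degrees and the coefficients.

## 4. Proof of Theorem 1

**Setup.** Let $K'\subset\overline K$ be the function field of $B'$. It is a finite extension of $K$. The components $t_1,\dots,t_d\in K'$ of $\nu$ form a transcendence basis of $K'/\mathbb Q$. By (D), there is an integer $b\ge1$ with $b\overline L_i\succsim\overline{\mathcal O}(1)$ for all $i$. Hence, on $B'$,
$$b\overline H_i\succsim[t_i].\tag{5}$$

Embed $X$ in $\mathbb P^n_K$ by a very ample power $L^{\otimes m}$. We may compute heights with any model. Take $\mathcal X$ to be the closure of $X$ in $\mathbb P^n_B$, and take $\overline{\mathcal L}=\frac1m\overline{\mathcal O}(1)$. We may assume $C\ge0$.

**Subvarieties, including points.** Let $Z\subset X_{\overline K}$ be an integral closed subvariety of dimension $r$. After permuting the coordinates, we may assume that $X_0$ does not vanish identically on $Z$, and that the first $r$ of the functions $x_j=X_j/X_0$ form a transcendence basis of $\overline K(Z)/\overline K$. There are finitely many choices of $r$ and of the permutation, so we fix them.

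Let $K_1\supset K'$ be a finite extension of $K$ over which $Z$ is defined, and put $E=K_1(Z)$. Then $x_1,\dots,x_r,t_1,\dots,t_d$ is a transcendence basis of $E/\mathbb Q$. The scheme $\mathcal Z$ is a model of $E$ on which $m\overline{\mathcal L}=[x]$. So (1) reads
$$([x]^{r+1}\,\overline H_1\cdots\overline H_d)_E=m^{r+1}\,[K_1:K]\,(r+1)\deg_L(Z)\,h(Z).\tag{6}$$
In particular, $h(Z)\ge0$ by (2) and (C).

Now suppose that $Z$ satisfies the three bounds of the theorem. Since $Z$ is defined over the fixed field of its Galois stabilizer, we can choose $K_1$ with $[K_1:K]\le e[K':K]$. Then (6) is at most a constant $C_1$ independent of $Z$.

For each $j>r$, Lemma 2 gives a nonzero integer polynomial $F_j$ with
$$F_j(x_j,x_1,\dots,x_r,t_1,\dots,t_d)=0.$$
By the same lemma, together with (2), (5) and (C),
$$\sigma(F_j)\le([x_j][x_1]\cdots[x_r][t_1]\cdots[t_d])_E\le b^d\,([x]^{r+1}\,\overline H_1\cdots\overline H_d)_E\le b^dC_1.$$
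Thus all the $F_j$ lie in a finite set that is independent of $Z$.

Fix an algebraic closure $\Omega$ of the rational function field $\overline K(U_1,\dots,U_r)$. Embed $\overline K(Z)$ in $\Omega$ over $\overline K$ so that $x_i\mapsto U_i$ for $i\le r$. For $j>r$, the image of $x_j$ is a root of
$$F_j(T,U_1,\dots,U_r,t_1,\dots,t_d)\in\Omega[T].$$
This polynomial is nonzero, because $U_1,\dots,U_r,t_1,\dots,t_d$ are algebraically independent over $\mathbb Q$. Hence there are only finitely many possibilities for the point $(1:x_1:\dots:x_n)\in\mathbb P^n(\Omega)$.

This point determines $Z$, since the forms over $\overline K$ that vanish at it are exactly those that vanish on $Z$. So there are only finitely many $Z$.

**Cycles.** Let $Z=\sum_in_iZ_i$ satisfy the three bounds, with distinct integral $Z_i$ and $n_i\ge1$. By (1),
$$\deg_L(Z)\,h(Z)=\sum_in_i\deg_L(Z_i)\,h(Z_i).\tag{7}$$
Each $\deg_LZ_i$ is a positive integer and each $h(Z_i)$ is nonnegative. Therefore
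$$\sum_in_i\le l,\qquad\deg_LZ_i\le l,\qquad h(Z_i)\le lC.$$
Every conjugate of $Z_i$ is a component of a conjugate of $Z$, so $Z_i$ has at most $le$ conjugates. By the case of subvarieties, the $Z_i$ lie in a finite set. Since $\sum_in_i\le l$, there are only finitely many $Z$. ∎

## 5. Complement: comparison of polarizations

The same notation gives a short proof of [M, Corollary 2.2]. The mechanism here is Moriwaki's, but an exchange inequality replaces the exact expansion in [M, Proposition 2.1].

**Proposition 3.** *Let $\overline B$ be fairly large, and let $\overline B^*=(B^*;\overline H_1^*,\dots,\overline H_d^*)$ be any polarization of $K$. Then there is $c>0$ such that*
$$h_L^{\overline B^*}(Z)\le c\,h_L^{\overline B}(Z)+O(1)$$
*for all effective cycles $Z$ on $X_{\overline K}$.*

*Proof.* Compute both heights from the embedding of Section 4. By (7), we may assume that $Z$ is integral. It then suffices to compare the left sides of (6) for the two polarizations. They coincide if $d=0$, so assume $d\ge1$.

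The bundle $\overline S=[t_1]+\dots+[t_d]$ is nef and big on a model of $K'$ dominating $B'$ and $B^*$. Indeed, it is a generically finite pull-back of an ample bundle, and its section $1$ has norm at most $\exp(-d)$. By (D), there is an integer $a\ge1$, independent of $Z$, with $a\overline S\succsim\overline H_i^*$ for all $i$. By (C),
$$([x]^{r+1}\,\overline H_1^*\cdots\overline H_d^*)_E\le a^d\,([x]^{r+1}\,\overline S^{\,d})_E.\tag{8}$$

We claim that, for any product $\Theta$ of $d+r-1$ nef bundles on a model $W$ of $E$,
$$([t_i]^2\,\Theta)_E\le\tfrac52\,([t_i][t_j]\,\Theta)_E.\tag{9}$$
We may assume that $W$ dominates $B'$. Let $\delta$ be the degree of $\Theta$ on the generic fibre of $t_i:W\to\mathbb P^1_{\mathbb Z}$. The projection formula for fibrations [M1, Proposition 1.3(1)] says that the left side of (9) equals $\delta\cdot(\overline{\mathcal O}(1)^2\cdot\mathbb P^1_{\mathbb Z})$. By (B),
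$$(\overline{\mathcal O}(1)^2\cdot\mathbb P^1_{\mathbb Z})=1+\int\Big(1+\tfrac12\log(1+|z|^2)\Big)\,\omega=\tfrac52.$$
On the other hand, (2), (C) and (B) give
$$([t_i][t_j]\,\Theta)_E\ge([t_i][0]\,\Theta)_E=\int_{W(\mathbb C)}t_i^*\omega\wedge c_1(\Theta)=\delta,$$
where $c_1(\Theta)$ is the product of the curvature forms. This proves (9).

Expand $\overline S^{\,d}$ into $d^d$ monomials. In each one, use (9) to replace a repeated factor by a missing one. After at most $d$ steps, the monomial becomes $[t_1]\cdots[t_d]$. Now (8), (5) and (C) give the result with $c=(5abd/2)^d$. ∎

A polarization with all $\overline H_i$ big is fairly large: choose a transcendence basis $t_1,\dots,t_d$ of $K$, apply (D) to obtain (5), and take $\overline L_i=\frac1b\overline{\mathcal O}(1)$. So Proposition 3 compares a fairly large polarization with a big one in both directions.

On an abelian variety with $L$ symmetric and ample, Tate's limit removes the $O(1)$. The two canonical heights are then bounded by constant multiples of each other. The same holds for their Gram determinants of any fixed size, since the determinant is monotone on positive semidefinite matrices.

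Theorems II and III of [M], on the Bogomolov–Lang statement and on subvarieties of canonical height zero, therefore reduce to their versions for big polarizations, exactly as in [M]. Those versions are [M2, Theorem A] and [M3, Theorem 5.1], and we claim no new proof of them.
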